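\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{rk}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Weber's class invariant is optimal among modular units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the singular values of a modular function $f$ are class invariants, their heights are asymptotically $r(f)$ times smaller than those of the singular moduli, for a rational number $r(f)$ called the reduction factor. Weber's function has $r(f)=72$. Br\"oker and Stevenhagen proved $r(f)<100.83$, and $r(f)\le 96$ under Selberg's eigenvalue conjecture, and left open whether $72$ can be exceeded. We prove that no modular unit yielding class invariants exceeds it, whatever its level, and that only two types of unit can reach it. For discriminants congruent to $5$ modulo $8$ the sharp bound is $36$. Given a zero-free half-plane for Dirichlet $L$-functions, we also show that the factor $72$ cannot be improved by choosing a new quotient of eta values for each fundamental discriminant.
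\end{abstract}

\maketitle

\section{Introduction}

{\let\thefootnote\relax\footnote{2020 Mathematics Subject Classification: 11G15, 11G16, 11F20, 11G50.\\ Key words: class invariants, modular units, complex multiplication, heights, Shimura's reciprocity law.}}

Let $F_N$ be the field of modular functions of level $N$ with Fourier coefficients in $\Q(\zeta_N)$, and let $f\in F_N$ be non-constant. If $\tau$ is an imaginary quadratic point of the upper half-plane $\mathcal H$, with discriminant $D$ and field $K=\Q(\tau)$, the value $f(\tau)$ is called a \emph{class invariant} when it lies in the ring class field $K(j(\tau))$. We say that $f$ \emph{yields class invariants} if this happens for infinitely many $D$. Such values replace $j(\tau)$ in the construction of class fields and of elliptic curves over finite fields, because their minimal polynomials are smaller. The gain is measured by the \emph{reduction factor}
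$$
r(f)=\frac{[\C(f,j):\C(j)]}{[\C(f,j):\C(f)]}.
$$
Indeed, if $h$ denotes the absolute logarithmic height, then
\begin{equation}\label{heights}
h(f(\tau))\sim \frac{h(j(\tau))}{r(f)}\qquad\text{as }h(j(\tau))\to\infty
\end{equation}
(see \cite{EM02}, \cite{BS}). The oldest examples are Weber's functions \cite{We}, such as
$$
\mathfrak f_1(z)=\frac{\eta(z/2)}{\eta(z)},\qquad \eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n),
$$
which have reduction factor $72$. (We write $\ee(x)=e^{2\pi ix}$ and $q^a=\ee(az)$.) Can one do better than Weber?

Br\"oker and Stevenhagen \cite{BS} deduced from Abramovich's gonality bound \cite{Ab} that $r(f)\le 32768/325<100.83$ for every $f$, and that Selberg's eigenvalue conjecture would give $r(f)\le96$. They left open the gap between these numbers and $72$. Many families of class invariants have been constructed and compared, among others by Gee \cite{Ge}, Enge and Morain \cite{EM02}, \cite{EM14}, Enge and Schertz \cite{ES}, and Konstantinou and Kontogeorgis \cite{KK}, but none of them exceeds $72$. When $\C(f,j)=\C(f)$, the bound $72$ follows from the classification of congruence subgroups of genus zero \cite{CLY}; see \cite[Proposition 6.7]{EK}. Houben and Streng \cite{HS} get around the problem by generalizing the notion of class polynomial.

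The families just mentioned consist of \emph{modular units}, that is, of functions without zeros or poles in $\mathcal H$. In this paper we answer the question for all modular units, with no restriction on the level or on the genus. We prove that a modular unit which yields class invariants satisfies
$$
r(f)\le 72,
$$
and even $r(f)\le 288/5$ unless it comes from one of two explicit eta quotients (Theorem \ref{thm72}). For $D\equiv5\pmod 8$, the discriminants needed to construct elliptic curves of prime order, we prove the bound $36$, which is attained by an invariant of Ramanujan (Theorem \ref{thm36}). These results are unconditional. For functions with zeros or poles in $\mathcal H$ the question remains open.

We use no spectral theory. Shimura's reciprocity law forces $f$ to be an eta quotient. Its divisor is then an integral combination of harmonic measures on the boundary of a product of trees, and we find the shortest non-zero combinations.

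In practice the eta quotient is often chosen after $D$, and \eqref{heights} says nothing about such a choice. In the last section we show that every non-trivial quotient of eta values at points of fundamental discriminant $D$ has height at least $(\frac1{24}-o(1))\log|D|$, uniformly in the number of factors and in the exponents (Theorem \ref{thmunif}). This is $\frac1{72}$ of the height of $j(\tau)$. That theorem, and only that one, assumes a zero-free half-plane for Dirichlet $L$-functions, which is the main result of the recent preprint \cite{Op}.

\section{Shimura's reciprocity law}

Throughout the paper, modular units are non-constant. We may enlarge the level, and we always take $N$ divisible by $4$.

The group $\GL(\Z/N\Z)$ acts on $F_N$ on the right. An element of $\SL(\Z/N\Z)$ acts by composition with any lift to $\SL(\Z)$, and $\left(\begin{smallmatrix}1&0\\0&t\end{smallmatrix}\right)$ acts on the Fourier coefficients by $\zeta_N\mapsto\zeta_N^t$. Let $\tau\in\mathcal H$ be a root of the primitive polynomial $AX^2+BX+C\in\Z[X]$, and put
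$$
W_\tau=\{t+s\theta\mid s,t\in\Z/N\Z\}\cap\GL(\Z/N\Z),\qquad \theta=\begin{pmatrix}-B&-C\\A&0\end{pmatrix}.
$$
By Shimura's reciprocity law (\cite[Theorem 6.31]{Sh}; see \cite{Ge}, \cite{St} for this form), if $f\in F_N$ has no pole in $\mathcal H$, the conjugates of $f(\tau)$ over $K(j(\tau))$ are the numbers $f^g(\tau)$ with $g\in W_\tau$.

For a primitive column vector $x\in\Z^2$, choose $\gamma\in\SL(\Z)$ with first column $x$, and let $\ord_f(x)\in\frac1N\Z$ be the lowest exponent of $q$ in $f\circ\gamma$. It depends only on $x$ modulo $N$. The matrices $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ do not change the lowest exponent of a function, so
\begin{equation}\label{ordg}
\ord_{f^g}(x)=\ord_f(gx)\qquad(g\in\GL(\Z/N\Z)).
\end{equation}
The cusps of $X(N)$ correspond to the primitive vectors modulo $N$, up to sign. At the cusp $x$, the function $j$ has a pole of order $N$ and $f$ has order $N\ord_f(x)$. Hence, for a modular unit, $\ord_f$ has mean value zero and
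\begin{equation}\label{mean}
\frac1{r(f)}=\frac{\deg f}{\deg j}=\frac12\cdot\bigl(\text{mean value of }|\ord_f|\bigr).
\end{equation}

\begin{prop}\label{scalars}
Let $f\in F_N$ be a modular unit which yields class invariants.
\begin{enumerate}
\item[(i)] The function $f$ is fixed by all scalar matrices. In particular, $\ord_f$ is a function on $\PP^1(\Z/N\Z)$.
\item[(ii)] If $f$ yields class invariants for infinitely many $D\equiv5\pmod8$, then $\ord_f(x)$ depends only on $x$ modulo the odd part of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
There are finitely many possibilities for $W_\tau$. So there are infinitely many $\tau$, with distinct discriminants and with the same group $W=W_\tau$, for which $f(\tau)$ is a class invariant. For $g\in W$ the function $f^g-f$ vanishes at all these points, which are distinct on $X(N)$. Thus $f$ is fixed by $W$. Since $W$ contains the scalars, (i) follows from \eqref{ordg}.

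In case (ii) we may take $D\equiv5\pmod 8$, so that $A$, $B$, $C$ are odd. Let $2^k$ be the exact power of $2$ dividing $N$. The matrix $\theta$ has no eigenvector modulo $2$, so $x,\theta x$ is a basis of $(\Z/2^k\Z)^2$ for every primitive $x$. Any other primitive vector is therefore $(t+s\theta)x$ with $s,t$ not both even, and $\det(t+s\theta)=t^2-Bst+ACs^2$ is odd. Hence the elements of $W$ which are trivial modulo $N/2^k$ act transitively on the primitive vectors modulo $2^k$.
\end{proof}

\section{Eta quotients}

For a prime $p$, consider the $(p+1)$-regular tree whose vertices are the homothety classes of lattices in $\Q_p^2$ and whose set of ends is $\PP^1(\Q_p)$ (see \cite[Chapter II]{Se}). Its base vertex is the class of $\Z_p^2$. For adjacent vertices $v\sim w$, let $U(v,w)$ be the set of ends reached from $v$ through $w$. The \emph{harmonic measure} $\nu_v$ is the probability measure giving mass $1/((p+1)p^{k-1})$ to the set of ends behind any vertex at distance $k\geq1$ from $v$. For $v\sim w$ we have
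\begin{equation}\label{adjacent}
\nu_w=p\,\nu_v\ \text{ on }U(v,w),\qquad \nu_w=p^{-1}\nu_v\ \text{ on }U(w,v),
\end{equation}
and consequently
\begin{equation}\label{hecke}
\sum_{w\sim v}\nu_w=(p+1)\,\nu_v .
\end{equation}

To $\alpha\in\GL^+(\Q)$ we attach the vertices $v_p=[\alpha^{-1}\Z_p^2]$ and the measure $\nu_\alpha=\bigotimes_p\nu_{v_p}$ on $\PP^1(\widehat\Z)=\prod_p\PP^1(\Q_p)$. Every family $(v_p)$ in which almost all $v_p$ are base vertices arises in this way, and we can take $\alpha z=az+b$ with $a\in\Q_{>0}$, $b\in\Q$. The identity matrix gives the uniform measure $\nu$.

If $\alpha$ has integer entries, the density of $\nu_\alpha$ with respect to $\nu$ at a primitive vector $x\in\Z^2$ is $\gcd(\alpha x)^2/\det\alpha$. (By the theory of elementary divisors it is enough to check this for diagonal $\alpha$, where it follows from \eqref{adjacent}.) On the other hand, if $\gamma\in\SL(\Z)$ has first column $x$, then $\alpha\gamma\in\SL(\Z)\left(\begin{smallmatrix}m&*\\0&\det\alpha/m\end{smallmatrix}\right)$ with $m=\gcd(\alpha x)$. So $\eta(\alpha z)$ has order $\gcd(\alpha x)^2/(24\det\alpha)$ at the cusp $x$.

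For a modular unit $f$ such that $\ord_f$ is a function on $\PP^1(\Z/N\Z)$, we define the signed measure $\mu_f=24\,\ord_f\cdot\nu$. It has total mass zero and it determines $f$ up to a constant. Writing $\|\cdot\|$ for the total variation, we get from \eqref{mean}
\begin{equation}\label{r}
r(f)=48/\|\mu_f\|.
\end{equation}
By an \emph{eta quotient} we mean a function $c\prod_i\eta(\alpha_iz)^{e_i}$ with $c\in\C^*$, $\alpha_i\in\GL^+(\Q)$, $e_i\in\Z$ and $\sum e_i=0$. It is a modular function for some congruence subgroup, and the computation above shows that its measure is $\sum_ie_i\nu_{\alpha_i}$.

The next proposition is proved by the $q$-expansion argument of Kubert and Lang \cite[Chapter 4]{KL}. Results of the same kind for $X_0(N)$ are in \cite{RW}, \cite{WY} and \cite{GYYY}. What matters to us is that the exponents are integers, including at the prime $2$.

\begin{prop}\label{eta}
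A modular unit $f\in F_N$ fixed by the scalar matrices is an eta quotient.
\end{prop}

\begin{proof}
Let $v\sim w$, with $v$ the nearer to the base vertex. By \eqref{adjacent}, the density of $p\nu_w-\nu_v$ is a non-zero multiple of the characteristic function of $U(v,w)$. Taking products over $p$, we see that the densities of the $\nu_\alpha$ span over $\Q$ all locally constant functions $\PP^1(\widehat\Z)\to\Q$. Hence there are $n\ge1$ and integers $e(a,b)$, almost all zero and with sum zero, such that
\begin{equation}\label{power}
f(z)^n=c\prod_{a\in\Q_{>0}}\ \prod_{b\in\Q/\Z}\eta(az+b)^{e(a,b)} .
\end{equation}
The choice of representatives for $b$ only affects the constant $c$.

We first put \eqref{power} in a normal form. Write $b=\sum_pb_p$ with $b_p\in\Z[1/p]\cap[0,1)$, and call $b$ \emph{reduced} if $b_p<1-1/p$ for all $p$. For every $m$, the numbers $\ee(b)$ with $b$ reduced and $mb=0$ form a $\Z$-basis of $\Z[\zeta_m]$: it is the product of the power bases for the prime powers exactly dividing $m$. The product formula for $\eta$ gives, up to a constant,
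$$
\prod_{i=0}^{p-1}\eta\Bigl(az+b+\frac ip\Bigr)=\frac{\eta(paz+pb)^{p+1}}{\eta(p^2az+p^2b)}.
$$
Suppose $b_p\ge1-1/p$. Then $pb$ and $p^2b$ have smaller order than $b$. For $0<i<p$, the element $b+i/p$ has order at most that of $b$, and it violates the condition at one prime fewer. By induction on the order and then on the number of such primes, we may assume that only reduced $b$ occur in \eqref{power}.

It remains to show that $n$ divides every $e(a,b)$. Let $f_0$ be the $q$-expansion of $f$ divided by its leading term, and let $\Pi_{a,b}=\prod_{k\ge1}(1-\ee(kb)q^{ka})$. Then $f_0^n=\prod\Pi_{a,b}^{e(a,b)}$ has algebraic integer coefficients. The coefficients of $f_0$ have bounded denominators, because $f\eta^{24k}$ is a cusp form for large $k$ (see \cite[Theorem 3.52]{Sh}). By Gauss's lemma they are algebraic integers.

Divide $f_0$ by $\Pi_{a,b}^{e(a,b)/n}$ for all $(a,b)$ with $n\mid e(a,b)$. The resulting series $f_1$ still has integral coefficients, and $f_1^n$ is the product over the remaining pairs. If some pairs remain, let $a$ be the least value occurring among them. The coefficient of $q^a$ in $f_1$ is
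$$
-\frac1n\sum_{b\,:\,n\nmid e(a,b)}e(a,b)\,\ee(b).
$$
This is not an algebraic integer, since the $\ee(b)$ belong to an integral basis. So no pair remains.
\end{proof}

\section{Measures on trees, proofs of the bounds 72 and 36}

\begin{theorem}\label{thm72}
Let $f$ be a modular unit which yields class invariants, or any non-constant eta quotient. Then $r(f)\le72$. More precisely, either $r(f)\le288/5$, or $r(f)=72$ and $f(z)=c\,w(\alpha z)$ with $c\in\C^*$, $\alpha\in\GL^+(\Q)$ and
$$
w(z)=\frac{\eta(z)}{\eta(2z)}\qquad\text{or}\qquad w(z)=\frac{\eta(z)\,\eta(6z)}{\eta(2z)\,\eta(3z)}.
$$
\end{theorem}

We deduce the theorem from two lemmas. The first one concerns a single tree, but its coefficients are allowed to be measures, so that the primes can be added one at a time.

\begin{lemma}\label{tree}
Let $\Lambda$ be a group of finite signed measures on a space $X$, with $\|\lambda\|\ge c$ for all non-zero $\lambda\in\Lambda$. If $p=2$, assume that $X$ is a point, $\Lambda=\Z$ and $c=1$. Let $\mu=\sum_u\lambda_u\otimes\nu_u$, with $\lambda_u\in\Lambda$ almost all zero, be a non-zero measure on $X\times\PP^1(\Q_p)$. Then one of the following holds.
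\begin{enumerate}
\item[(i)] $\mu=\lambda\otimes\nu_v$ with $\lambda\in\Lambda$, and $\|\mu\|=\|\lambda\|$.
\item[(ii)] $\mu=\lambda\otimes\nu_v+\lambda'\otimes\nu_w$ with $v\sim w$ and non-zero $\lambda,\lambda'\in\Lambda$, and
$$
\|\mu\|=\frac{\|p\lambda+\lambda'\|+\|\lambda+p\lambda'\|}{p+1}\ \ge\ \frac{p-1}{p+1}\bigl(\|\lambda\|+\|\lambda'\|\bigr).
$$
\item[(iii)] $\|\mu\|\ge 2c\,(p-1)/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for the norm in (ii) follows from \eqref{adjacent}. Among all expressions for $\mu$ with coefficients in $\Lambda$, choose one supported on a finite subtree $T$ with as few vertices as possible. For a set of ends $U$, put $\mu(U)=\sum_u\nu_u(U)\lambda_u$. Then $\|\mu\|\ge\sum_i\|\mu(U_i)\|$ for disjoint sets $U_i$.

Let $w,w'$ be distinct neighbours of a vertex $v$, and suppose that no vertex of $T$ lies strictly behind $w$ or $w'$, as seen from $v$. For $u\in T\setminus\{w,w'\}$, the measure $\nu_u$ gives the same mass to $U(v,w)$ and $U(v,w')$, while $\nu_w$ gives them the masses $\frac p{p+1}$ and $\frac1{p(p+1)}$. Hence
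\begin{equation}\label{jump}
\mu(U(v,w))-\mu(U(v,w'))=\frac{p-1}p\,(\lambda_w-\lambda_{w'}).
\end{equation}
We call such a pair \emph{unbalanced} if $\lambda_w\ne\lambda_{w'}$. Two unbalanced pairs whose four sets of ends are disjoint give (iii).

Suppose that $T$ has diameter at least $3$, and let $w,v,v',\dots$ be a longest path in $T$. No vertex of $T$ lies strictly behind the $p$ neighbours of $v$ other than $v'$. If these $p$ neighbours all had the same coefficient, \eqref{hecke} would allow us to replace them by $v$ and $v'$, and to delete $w$ from $T$. So two of them form an unbalanced pair. The other end of the path gives a second pair, with sets of ends disjoint from those of the first. Thus (iii) holds.

Otherwise $T$ consists of a vertex $v$ and some of its neighbours. If $p$ of the $p+1$ neighbours have the same coefficient, then \eqref{hecke} puts $\mu$ in the form (i) or (ii). If not, list the neighbours $w_1,\dots,w_{p+1}$ so that equal coefficients are consecutive. The pairs $(w_1,w_p)$ and $(w_2,w_{p+1})$ are unbalanced, and they are disjoint if $p\ge3$. If $p=2$, the three coefficients are distinct integers, so two of them differ by at least $2$, and \eqref{jump} gives $\|\mu\|\ge1$. In both cases (iii) holds.
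\end{proof}

For a finite set of primes $S$, let $M_S$ be the group generated by the measures $\bigotimes_{p\in S}\nu_{v_p}$. We call $\nu_v$ a \emph{vertex measure}, and $\nu_v-\nu_w$ with $v\sim w$ an \emph{edge measure}. An edge measure has norm $2(p-1)/(p+1)$, which is $2/3$ for $p=2$ and $1$ for $p=3$.

\begin{lemma}\label{short}
Let $\mu\in M_S$ be non-zero.
\begin{enumerate}
\item[(a)] If $\|\mu\|<5/6$, then $\mu$ is the product of an edge measure at $2$, an edge or vertex measure at $3$, and vertex measures at the other primes. In particular, we always have $\|\mu\|\ge2/3$.
\item[(b)] If $2\notin S$ and $\|\mu\|<4/3$, then $\pm\mu$ is the product of an edge or vertex measure at $3$ and vertex measures at the other primes.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying by vertex measures, we may assume that $3\in S$, and in (a) that $2\in S$. We add the primes in increasing order, applying Lemma \ref{tree} each time with $\Lambda$ the group already obtained.

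(a) Let $S=\{2\}$. In cases (i) and (iii) we have $\|\mu\|\ge1$. In case (ii), $\|\mu\|\ge|\lambda+\lambda'|\ge1$ unless $\lambda'=-\lambda$, and then $\|\mu\|=\frac23|\lambda|$. So $\|\mu\|\ge1$ unless $\mu$ is an edge measure.

Let $S=\{2,3\}$, so that $p=3$ and $c=2/3$. Case (i) reduces to the previous step, and case (iii) gives $\|\mu\|\ge8/9$. In case (ii) we have $\|\mu\|\ge\frac12(\|\lambda\|+\|\lambda'\|)\ge5/6$ unless $\lambda$ and $\lambda'$ are both edge measures, so suppose that they are. If $\lambda'=-\lambda$, then $\mu$ is a product of two edge measures. If $\lambda'=\lambda$, then $\|\mu\|=4/3$. Otherwise $\lambda=\nu_a-\nu_b$ and $\lambda'$ belong to different edges. Put $U=U(b,a)$. Then $\nu_u(U)=1-2^{-k}/3$ if $u$ is at distance $k\geq0$ behind $a$, and $\nu_u(U)=2^{-k}/3$ if $u$ is at distance $k\geq0$ behind $b$. Thus $\lambda(U)=1/3$ and $|\lambda'(U)|\le1/6$. As $3\lambda+\lambda'$ has total mass zero,
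$$
\|3\lambda+\lambda'\|\ge2\,(3\lambda+\lambda')(U)\ge5/3 .
$$
By symmetry $\|\lambda+3\lambda'\|\ge5/3$, and so $\|\mu\|\ge5/6$.

When we add a prime $p\ge5$, cases (ii) and (iii) give $\|\mu\|\ge\frac43c=\frac89$, and only case (i) remains.

(b) Let $S=\{3\}$. Case (i) is clear, and case (iii) gives $\|\mu\|\ge4/3$. Case (ii) gives $\|\mu\|\ge3/2$ unless $|\lambda|=|\lambda'|=1$, and then either $\|\mu\|=2$ or $\mu$ is an edge measure. When we add a prime $p\ge5$ we have $c=1$, and cases (ii) and (iii) give $\|\mu\|\ge4/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm72}]
By Propositions \ref{scalars} and \ref{eta}, $f$ is an eta quotient. So $\mu_f$ is the product of a non-zero element of some $M_S$ and of the uniform measure at the other primes. By \eqref{r} and Lemma \ref{short}(a), either $r(f)\le48\cdot\frac65=\frac{288}5$, or $r(f)=48\cdot\frac32=72$ and $\mu_f$ has the shape described there.

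In the second case, let $\nu_{v_2}-\nu_{w_2}$ be the factor at $2$, let $\nu_{v_3}$ or $\nu_{v_3}-\nu_{w_3}$ be the factor at $3$, where $w_3\sim v_3$, and let $\nu_{v_p}$ be the other factors. Choose a lattice $L\subset\Q^2$ which represents $v_p$ for every $p$, and a lattice $L'\supset L$ with $L'/L\cong\Z/6\Z$ which represents $w_2$ and $w_3$. There is $\alpha\in\GL^+(\Q)$ with $\alpha L=\Z^2$ and $\alpha L'=\frac16\Z\oplus\Z$. Then $f(z)$ and $w(\alpha z)$ have the same measure for one of the two functions $w$, and their quotient is constant.
\end{proof}

\begin{theorem}\label{thm36}
If a modular unit $f$ yields class invariants for infinitely many $D\equiv5\pmod8$, then $r(f)\le36$.
\end{theorem}

\begin{proof}
By Proposition \ref{scalars}(ii), $\mu_f$ is the product of the uniform measure at $2$ and of its own projection to the odd primes. By Proposition \ref{eta}, this projection is an integral combination of products of vertex measures. Suppose that $r(f)>36$, that is, $\|\mu_f\|<4/3$. Since $\mu_f$ has total mass zero, Lemma \ref{short}(b) shows that it is the product of an edge measure at $3$ and vertex measures elsewhere. As above, we get
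$$
f(z)=c\,w(\alpha z),\qquad w(z)=\eta(3z)/\eta(z),
$$
and we may take $\alpha$ with integer entries.

Let $M=5184\,N\det\alpha$. Choose an integer $t$ congruent to $-1$ modulo the $2$-part of $M$ and to $1$ modulo its odd part. As $t^2\equiv1\pmod M$, there is $\gamma\in\SL(\Z)$ congruent to the scalar $t$ modulo $M$, and $f\circ\gamma=f$ by Proposition \ref{scalars}(i). The matrix $\gamma'=\alpha\gamma\alpha^{-1}$ lies in $\SL(\Z)$ and is congruent to $t$ modulo $5184=12\cdot432$. By the usual criterion for eta quotients \cite[Theorem 1.64]{On}, the function $w(12z)=\eta(36z)/\eta(12z)$ transforms under $\Gamma_0(432)$ with the character $\left(\frac{12}{\cdot}\right)$. Hence $w\circ\gamma'=\left(\frac{12}{t}\right)w=-w$. This gives $f\circ\gamma=-f$, a contradiction.
\end{proof}

\begin{rk}
Both bounds are attained. For $72$ we have Weber's invariants. For $36$ we have Ramanujan's invariants $t_n$, of discriminant $-n$ with $n\equiv11\pmod{24}$ \textup{(}see \cite{BC}, \cite{KK}\textup{)}. Up to a constant, they are values of $\eta(3z)\eta((z+2)/3)/\eta(z)^2$. The measure of this function has the factor $\nu_w+\nu_{w'}-2\nu_v$ at $3$, for two distinct neighbours $w,w'$ of $v$, and its norm is $4/3$ by \eqref{adjacent}.
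\end{rk}

\section{Heights of elliptic units}

From now on $D=-d<-4$ is a fundamental discriminant. We denote by $\chi_D$ its character, by $\mathrm{Cl}$ the class group of $K=\Q(\sqrt D)$, and by $h_D=\sqrt d\,L(1,\chi_D)/\pi$ the class number. A point $\tau$ of discriminant $D$ has a class $[\tau]=[\Z+\tau\Z]\in\mathrm{Cl}$. In this section we assume:
\begin{enumerate}
\item[(Z)] No Dirichlet $L$-function has a zero with $\mathrm{Re}\,s>7/8$.
\end{enumerate}
This is the main theorem of the preprint \cite{Op}. It also follows from the generalized Riemann hypothesis.

\begin{theorem}\label{thmunif}
Assume \textup{(Z)}, let $\varepsilon>0$, and let $d$ be large enough in terms of $\varepsilon$. Let $\tau_1,\dots,\tau_k$ be points of discriminant $D$, and let $e_1,\dots,e_k$ be integers with $\sum e_i=0$ and $\sum e_i[\tau_i]\neq0$ in $\Z[\mathrm{Cl}]$. Then, for every number $\beta$ having a positive power in $K^*$,
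$$
h\Bigl(\beta\prod_{i=1}^k\eta(\tau_i)^{e_i}\Bigr)\ \ge\ \Bigl(\frac1{24}-\varepsilon\Bigr)\log d .
$$
\end{theorem}

We need two lemmas on ideals of small norm. An integral ideal is \emph{primitive} if no rational integer greater than $1$ divides it. For a class $C$, let $a(C)$ be the least norm of an integral ideal in $C$. We use the following fact repeatedly:
\begin{equation}\label{unique}
\begin{gathered}
\text{a class $C$ contains at most one primitive ideal of norm $<\sqrt d/2$,}\\
\text{and such an ideal has norm $a(C)$.}
\end{gathered}
\end{equation}
Indeed, if $\fa$ and $\fb$ are two such ideals, then $\fa\bar\fb$ has a generator of norm less than $d/4$. This generator is rational, so $\fa=\fb$.

We fix $0<\omega\le1/8$ and put $\delta=10^{-3}$. Implied constants may depend on $\omega$, and $o(\cdot)$ refers to $d\to\infty$. For squarefree $Q$ let
$$
\rho(Q)=\prod_{p\mid Q}\frac{p-\chi_D(p)}{p+1}.
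$$

\begin{lemma}\label{count}
Let $Q$ be a product of distinct primes not exceeding $(\log d)^{600}$. Uniformly for $d^{\omega/2}\le X\le\sqrt d$,
$$
\sum_{\substack{\fa\ \mathrm{primitive}\\ \Nm\fa\le X,\ (\Nm\fa,Q)=1}}\frac1{\Nm\fa}=\frac6{\pi^2}\,\rho(Q)\,L(1,\chi_D)\,\bigl(\log X+o(\log d)\bigr).
$$
\end{lemma}

\begin{proof}
The Dirichlet series counting these ideals is
$$
\frac{\zeta(s)L(s,\chi_D)}{\zeta(2s)}\prod_{p\mid Q}\frac{1-\chi_D(p)p^{-s}}{1+p^{-s}}.
$$
By (Z) and Littlewood's argument with the Borel--Carath\'eodory and three circles theorems (see \cite[\S14.2]{Ti}), there is $\vartheta<1$ such that $\log L(s,\chi_D)\ll(\log (d(2+|s|)))^{\vartheta}$ for $\mathrm{Re}\,s\ge9/10$. The same bound holds for $\log|\zeta(s)|$ away from the pole. In particular $(L'/L)(1,\chi_D)=o(\log d)$. For $\mathrm{Re}\,s\ge1-\delta$ the finite product is at most $\exp(O((\log d)^{0.6}))=d^{o(1)}$, and its logarithmic derivative at $1$ is $O(\log\log d)$.

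We apply the truncated Perron formula and move the contour to $\mathrm{Re}\,s=1-\delta$. The double pole at $s=1$ gives the right-hand side. The error is $O(X^{-\delta/2}d^{o(1)})$, which is negligible since $\rho(Q)L(1,\chi_D)=d^{o(1)}$.
\end{proof}

Let $\mathcal A$ be the set of primitive ideals with $d^\omega<\Nm\fa\le d^{1/2-\omega}$. By Lemma \ref{count},
\begin{equation}\label{Omega}
\Omega:=\sum_{\fa\in\mathcal A}\frac1{\Nm\fa}=\frac{3h_D}{\pi\sqrt d}\,(1-4\omega+o(1))\log d .
\end{equation}
We give each $\fa\in\mathcal A$ the probability $1/(\Omega\,\Nm\fa)$, and for a class $E$ we put
$$
R_E(\fa)=\Nm\fa/a(E[\fa]).
$$
Suppose that $a(E)\le d^\omega/3$, and let $\fc\in E$ have norm $a(E)$. Then $\fc\fa$ is $\Nm\fm$ times a primitive ideal, where $\fm=\gcd(\fa,\bar\fc)$, and \eqref{unique} gives
\begin{equation}\label{R}
R_E(\fa)=(\Nm\fm)^2/\Nm\fc .
\end{equation}

\begin{lemma}\label{tail}
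For every class $E$ and for $1/d\le\lambda\le1$,
$$
\Prob(R_E\ge\lambda)\ll\lambda^{-1}\bigl(a(E)^{-1/3}+d^{-\omega/3}\bigr).
$$
\end{lemma}

\begin{proof}
First let $a(E)\le d^\omega/3$. If $R_E(\fa)\ge\lambda$, then by \eqref{R} the ideal $\fa$ is divisible by a divisor $\fm$ of $\bar\fc$ with $\Nm\fm\ge(\lambda a(E))^{1/2}$. There are $O(a(E)^{1/6})$ divisors of $\bar\fc$, and $\Prob(\fm\text{ divides }\fa)\ll1/\Nm\fm$ by Lemma \ref{count}. This proves the bound.

Now let $a(E)>d^\omega/3$. Counting lattice points in the ellipse of the reduced form, we see that $E$ contains $O(X/\sqrt d+\sqrt{X/a(E)})$ integral ideals of norm at most $X$. Suppose that $A<\Nm\fa\le2A$ and $R_E(\fa)\ge\lambda$, and let $\fb$ be an ideal of least norm in $E[\fa]$. Then $\fb\bar\fa$ lies in $E$ and has norm at most $4A^2/\lambda$. Such an ideal has $d^{o(1)}$ divisors. Hence these $\fa$ contribute to $\sum1/\Nm\fa$ at most
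$$
d^{o(1)}\Bigl(\frac A{\lambda\sqrt d}+\frac1{\sqrt{\lambda a(E)}}\Bigr)\le\lambda^{-1}d^{-\omega/2+o(1)} .
$$
We sum over dyadic $A$ and divide by $\Omega=d^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmunif}]
Suppose that there is a sequence $d\to\infty$ of counterexamples $u=\beta\prod\eta(\tau_i)^{e_i}$, and take $\omega=\min(\varepsilon,1/8)$. We pass to subsequences freely. Let $x(C)$ be the coefficient of $C$ in $\sum e_i[\tau_i]$, let $\mathcal S$ be the support of $x$, and let $n=\sum_C|x(C)|$. Since $x$ takes integer values, $n\le\|x\|_2^2$.

For a class $C=[\tau]$, put $\varphi(C)=-\log((\mathrm{Im}\,\tau)^{1/4}|\eta(\tau)|)$. Taking $\tau$ in the fundamental domain, where $\mathrm{Im}\,\tau=\sqrt d/(2a(C))$, we get
\begin{equation}\label{phi}
\varphi(C)=\frac{\pi\sqrt d}{24\,a(C)}+O(\log d).
\end{equation}
Let $\fa_i=\Z+\tau_i\Z$. The number $\prod\eta(\tau_i)^{24e_i}=\prod\Delta(\fa_i)^{e_i}$ lies in the Hilbert class field, and by the reciprocity law its conjugates over $K$ are the numbers $\prod\Delta(\fb\fa_i)^{e_i}$, with $[\fb]\in\mathrm{Cl}$ (see \cite[Chapter 12]{La}). So some power $u^m$ lies in that field, and its conjugates have absolute values $e^{-mY(B)}$, where
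$$
Y(B)=c+\sum_Cx(C)\,\varphi(BC)\qquad(B\in\mathrm{Cl})
$$
for a real constant $c$. As $h(u)=h(1/u)$, we obtain
\begin{equation}\label{Y}
\sum_B|Y(B)|\le2h_D\,h(u)\le\Bigl(\frac1{12}-2\varepsilon\Bigr)h_D\log d .
\end{equation}
Since $\sum_Cx(C)=0$, the constant $c$ is the mean value of $Y$, and $|c|\le\log d$.

\smallskip
1) \emph{A first bound for $n$.} For a non-trivial character $\chi$ of $\mathrm{Cl}$, Kronecker's limit formula \cite[Chapter 20]{La} gives
$$
\sum_C\chi(C)\varphi(C)=\frac{\sqrt d}{4\pi}\,L(1,\chi).
$$
We have $|L(1,\chi)|\gg(\log d)^{-14}$. For real $\chi$, the $L$-function is a product of two Dirichlet $L$-functions, which have no exceptional zero by (Z), so each of their values at $1$ is $\gg1/\log d$. For the other $\chi$, we use the classical inequality $\zeta_K(\sigma)^3|L(\sigma,\chi)|^4|L(\sigma,\chi^2)|\ge1$, the elementary bounds
$$
\zeta_K(\sigma)\ll\frac{\log d}{\sigma-1},\quad L(\sigma,\chi^2)\ll(\log d)^2,\quad L'(\sigma,\chi)\ll(\log d)^3\qquad(1<\sigma\le2),
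$$
and we take for $\sigma-1$ a small multiple of $(\log d)^{-17}$.

The Fourier transform of $x$ vanishes at the trivial character. So Parseval's identity and \eqref{Y} give
$$
\sqrt d\,(\log d)^{-14}\|x\|_2\ll\|Y\|_2\le\|Y\|_1\ll\sqrt d\,(\log d)^2 .
$$
Thus $n\ll(\log d)^{32}$.

Put
$$
y(B)=\sum_C\frac{x(C)}{a(BC)}.
$$
By \eqref{phi}, $Y(B)=\frac{\pi\sqrt d}{24}\,y(B)+O((\log d)^{33})$. Let $\mathcal B$ be any set of at most $n\,|\mathcal A|\le d^{1/2-\omega+o(1)}$ classes. The error terms summed over $\mathcal B$ are $o(h_D)$, so \eqref{Omega} and \eqref{Y} give
\begin{equation}\label{goal}
\frac1\Omega\sum_{B\in\mathcal B}|y(B)|\ \le\ \frac23\cdot\frac{1-24\varepsilon}{1-4\omega}+o(1).
\end{equation}
The constant on the right is less than $2/3$. We shall contradict \eqref{goal}, using the identity
\begin{equation}\label{shift}
\Nm\fa\cdot y(C^{-1}[\fa])=\sum_{C'\in\mathcal S}x(C')\,R_{C'/C}(\fa).
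\end{equation}

\smallskip
2) \emph{The case $n\to\infty$.} Put $T=n^{18}\le(\log d)^{600}$. For a class $C$, let $\kappa(C)=\sum1/\Nm\fc$, where $\fc$ runs over the primitive ideals in $C$ whose norm has no prime factor greater than $T$. The terms with $\Nm\fc\ge\sqrt d/2$ contribute at most
$$
(\sqrt d/2)^{-\delta}\prod_{p\le T}(1-p^{\delta-1})^{-2}=d^{-\delta/2+o(1)}\le1/T .
$$
Hence $|\kappa(C)-1/a(C)|\le2/T$ for all $C$, by \eqref{unique}.

For every character $\chi$, the sum $\sum_C\chi(C)\kappa(C)$ is an Euler product over the primes $p\le T$. Its factor is $(1-p^{-2})/|1-\chi(\fp)/p|^2$ if $p=\fp\bar\fp$ splits, $1\pm1/p$ if $p$ ramifies, and $1$ if $p$ is inert. Each factor is at least $(p-1)/(p+1)$, so the product is $\gg(\log n)^{-2}$. By Parseval's identity,
$$
\sum_Cx(C)\,y(C^{-1})=\sum_{C,C'}x(C)x(C')\,\kappa(C'/C)+O(n^2/T)\gg\frac{\|x\|_2^2}{(\log n)^2}.
$$
As $|x(C)|\le\|x\|_2$ and $\|x\|_2\ge\sqrt n$, this implies
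\begin{equation}\label{large}
\sum_{C\in\mathcal S}|y(C^{-1})|\gg\frac{\sqrt n}{(\log n)^2}.
\end{equation}

Call $\fa\in\mathcal A$ \emph{good} if $\Nm\fa$ has no prime factor $p\le T$ and if $R_E(\fa)<n^{-3}$ for all $E\in\mathcal S\mathcal S^{-1}$ with $a(E)>T$. By Lemma \ref{count}, the first condition has probability $\gg(\log n)^{-2}$. By Lemma \ref{tail}, the second fails with probability $\ll n^5(n^{-6}+d^{-\omega/3})\ll1/n$. So the good ideals have probability $\gg(\log n)^{-2}$.

Let $\fa$ be good and $E\in\mathcal S\mathcal S^{-1}$. If $a(E)\le T$, then $R_E(\fa)=1/a(E)$ by \eqref{R}. Otherwise both $R_E(\fa)$ and $1/a(E)$ are less than $n^{-3}$. Thus \eqref{shift} gives
\begin{equation}\label{copy}
\Nm\fa\cdot y(C^{-1}[\fa])=y(C^{-1})+O(n^{-2})\qquad(C\in\mathcal S).
\end{equation}
Moreover, the classes $C^{-1}[\fa]$, with $C\in\mathcal S$ and $\fa$ good, are distinct. Indeed, if $C^{-1}[\fa]=C'^{-1}[\fa']$ with $\Nm\fa'\le\Nm\fa$, then $R_{C'/C}(\fa)\ge1$. This forces $C=C'$, and then $\fa=\fa'$ by \eqref{unique}. We take these classes for $\mathcal B$. By \eqref{large} and \eqref{copy}, the left-hand side of \eqref{goal} is $\gg\sqrt n/(\log n)^4$, which tends to infinity. This is a contradiction.

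\smallskip
3) \emph{The case of bounded $n$.} We may assume that $\mathcal S=\{C_1,\dots,C_s\}$, where $s$ and the integers $x_i=x(C_i)$ do not depend on $d$. Put $E_i=C_i/C_1$. We may also assume that $a(E_i)$ is constant for $i\le l$ and tends to infinity for $i>l$, where $l\ge1$. Let $Q$ be the product of the primes dividing $a(E_1)\cdots a(E_l)$, and fix a prime ideal $\fp$ above each $p\mid Q$. These primes are not inert.

The $p$-part of a primitive ideal is $\fp^e$ with $e\ge0$ or $\bar\fp^{-e}$ with $e<0$, and we call $e$ its exponent at $p$. It ranges over $I_p=\Z$ if $p$ splits and over $I_p=\{0,1\}$ if $p$ ramifies. For $i\le l$, let $e_{i,p}$ be the exponents of the ideal of least norm in $E_i$. We may assume that the sets $I_p$ and the $e_{i,p}$ do not depend on $d$. If $\bar\fa$ has exponents $k_p$, then \eqref{R} becomes
$$
R_{E_i}(\fa)=\prod_{p\mid Q}p^{|k_p|-|k_p-e_{i,p}|}\qquad(i\le l).
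$$
These functions are bounded. By Lemma \ref{count}, the probability of a given family $(k_p)$ tends to $\prod_{p\mid Q}\rho(p)p^{-|k_p|}$, and these limits add up to $1$.

Now choose, in the tree at $p$, a path $(v_{p,e})_{e\in I_p}$ without backtracking. The set of ends which leave this path at $v_{p,k}$ has mass $\rho(p)p^{-|k|}$ for $\nu_{v_{p,0}}$. On this set, by \eqref{adjacent}, the density of $\nu_{v_{p,e}}$ with respect to $\nu_{v_{p,0}}$ is $p^{|k|-|k-e|}$. Therefore the expectation of $|\sum_{i\le l}x_iR_{E_i}|$ tends to $\|\mu\|$, where
$$
\mu=\sum_{i\le l}x_i\bigotimes_{p\mid Q}\nu_{v_{p,e_{i,p}}} .
$$

The functions $k\mapsto p^{-|k-e|}$ on $I_p$, for $e\in I_p$, are linearly independent. This is clear for $I_p=\{0,1\}$. For $I_p=\Z$, the operator $F(k)\mapsto F(k+1)+F(k-1)-(p+p^{-1})F(k)$ sends the function with index $e$ to a non-zero function supported at $e$. Since the families $(e_{i,p})_p$ are distinct and the $x_i$ are non-zero, we get $\mu\ne0$. By Lemma \ref{short}(a), $\|\mu\|\ge2/3$.

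For $i>l$, the function $R_{E_i}$ tends to $0$ in probability, by Lemma \ref{tail}. Hence the expectation of $|\sum_{i\le s}x_iR_{E_i}|$ is at least $2/3-o(1)$. By \eqref{shift} and \eqref{unique}, this expectation is the left-hand side of \eqref{goal} for $\mathcal B=\{C_1^{-1}[\fa]\mid\fa\in\mathcal A\}$. This is again a contradiction.
\end{proof}

\begin{coro}
Assume \textup{(Z)}. The numbers $u$ of Theorem \ref{thmunif} satisfy, uniformly as $d\to\infty$,
$$
h(u)\ge\Bigl(\frac1{72}-o(1)\Bigr)\,h(j(\tau_1)).
$$
The constants $1/72$ and $1/24$ are best possible.
\end{coro}

\begin{proof}
The number $j(\tau_1)$ is an algebraic integer, and the conjugate $j_C$ attached to a class $C$ satisfies $\log^+|j_C|=\pi\sqrt d/a(C)+O(1)$. From \eqref{unique} and Lemma \ref{count} we recover the known estimate (compare \cite{GS})
$$
h(j(\tau_1))=\frac{\pi\sqrt d}{h_D}\sum_C\frac1{a(C)}+O(1)=(3+o(1))\log d ,
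$$
which gives the inequality. If $2$ is not inert in $K$ and $d>8$, there is a point $\tau$ such that $\tau$ and $\tau/2$ have discriminant $D$ and distinct classes. For $u=\eta(\tau/2)/\eta(\tau)$ we then have $h(u)\sim h(j(\tau))/72$, by \eqref{heights}.
\end{proof}

\end{document}
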